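\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,bm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bc}{\bm{c}}
\newcommand{\ba}{\bm{a}}
\newcommand{\be}{\bm{e}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\bz}{\bm{\zeta}}
\newcommand{\bh}{\bm{\eta}}
\newcommand{\bta}{\bm{\tau}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bom}{\bm{\omega}}
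\newcommand{\bM}{\mathbf{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bK}{\mathbf{K}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Dislocations from one component]{Determination of elastic dislocations
from one component of the surface displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radar interferometry records only the component of the ground displacement along
the line of sight, whereas the known uniqueness theorems for the inverse fault
problem need all three components. We study whether one component, given on an
open set, determines a buried dislocation in a homogeneous, isotropic half space.
For dislocations made of finitely many patches of uniform slip, we prove that any
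non-vertical component determines the dislocation lines and their Burgers
vectors, and hence the whole surface displacement. It also determines the fault
and the slip, if the slip is tangential and the fault is a graph. For a planar
fault with arbitrary tangential slip, we prove uniqueness of the plane and of the
slip, except for an explicit list of planes on which uniqueness is false. Finally,
we show that no single component determines piecewise linear faults with variable
slip. The proofs convert the dislocation by duality into a scalar source and apply
unique continuation to its Newtonian potential.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with an inverse problem of geodesy: to recover a buried fault,
and the slip on it, when only one component of the displacement is recorded at the
surface of the Earth. We represent the Earth by the half space
$\RR^3_-=\{x_3<0\}$, filled with a homogeneous, isotropic, elastic material with
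elasticity tensor $\mathbb{C}$. The fault is an oriented surface $S$ with unit
normal $\bn$, at positive depth. A slip $\bg$ on $S$ produces the displacement
$\bu$ that solves
\begin{equation}\label{eq:transm}
\begin{cases}
\dive(\mathbb{C}\widehat\nabla\bu)=\bm0, & \text{in }\RR^3_-\setminus\overline S,\\
(\mathbb{C}\widehat\nabla\bu)\be_3=\bm0, & \text{on }\{x_3=0\},\\
[\bu]_S=\bg,\qquad [(\mathbb{C}\widehat\nabla\bu)\bn]_S=\bm0,
\end{cases}
\end{equation}
and decays at infinity. We fix a unit vector $\bl$, the \emph{look direction}.
The \emph{inverse problem} that we study is to find $S$ and $\bg$ from the scalar
function $\bl\cdot\bu$ on an open subset of $\{x_3=0\}$.

This function is what a satellite radar interferogram (InSAR) measures. Since the
work of Massonnet et al.\ \cite{Massonnet}, such images have been a main source of
information on earthquake faults. They are usually inverted by dividing the fault
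into patches of uniform slip, whose fields are known in closed form
\cite{Okada,Nikkhoo,Segall}. The missing components are a recognized difficulty,
and several viewing geometries are combined in order to reconstruct them
\cite{Fialko,Wright}. The poor resolving power of vertical data alone was already
observed, for volcanic sources, in \cite{Dieterich}.

The mathematical theory has so far assumed that the whole vector $\bu$ is measured.
Volkov, Voisin and Ionescu \cite{VVI} proved uniqueness for planar faults in a
homogeneous half space, and Triki and Volkov \cite{TV} studied stability in that
setting. Aspri, Beretta, Mazzucato and de Hoop \cite{ABMH} proved uniqueness for
piecewise linear graphs with tangential slip, in media with Lipschitz Lam\'e
parameters. Layered media are treated in \cite{ABM}, and faults with corners in
\cite{DLM}. These results all rest on the fact that displacement and traction form
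a complete set of Cauchy data. When one component is measured, two thirds of the
Dirichlet data are missing, and unique continuation for the Lam\'e system cannot
be started. The situation also differs from that of magnetic or gravity surveys,
where the field is the gradient of a harmonic function and one component gives the
others (see e.g.\ \cite{BHLSW}). To our knowledge, no uniqueness theorem for the
fault problem with one component was available. We prove three results.

\begin{enumerate}[label=(\roman*)]
\item Suppose that the dislocation consists of finitely many patches of uniform
slip, whose number, shapes and positions are unknown. If $\bl$ is not vertical,
then $\bl\cdot\bu$ determines the dislocation lines and their Burgers vectors. In
particular, it determines the other two components of $\bu$ on the whole surface.
For tangential slip on a graph, it determines $S$ and $\bg$
(Theorem~\ref{th:patch}). For vertical $\bl$ this is false.
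\item Suppose that the fault is planar and the slip is an arbitrary tangential
field in $L^2$. Then $\bl\cdot\bu$ determines the plane and the slip, unless the
plane belongs to an explicit list (Theorem~\ref{th:planar}). Every plane in the
list carries invisible slips (Theorem~\ref{th:blind}). For an oblique look
direction and a nonzero Poisson ratio, the list contains only the vertical planes
parallel to $\bl$.
\item For every $\bl$, there are distinct piecewise linear graphs, carrying
tangential slips of full support, that produce the same $\bl\cdot\bu$ on the whole
surface (Theorem~\ref{th:tent} and Corollary~\ref{cor:tent}). So the theorem of
\cite{ABMH} does not extend to one component.
\end{enumerate}
In (i) and (ii) the data need only be known up to an additive polynomial. This
covers the unknown offset and the orbital ramp of an interferogram.

Our starting point is the method of \cite{ABMH}. There the jump is rewritten as a
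distributional source, which is handled by duality. Unique continuation then
carries the data down to the fault, and a block enclosed between two competing
faults is shown to move rigidly, which tangential slip does not allow. We keep
this scheme, but apply unique continuation to a different function. By duality,
the data $\bl\cdot\bu$ are equivalent to the exterior Newtonian potential of a
\emph{scalar} distribution carried by the fault. That potential can be continued
up to the fault, where it yields equations for the slip. The new work lies in
solving these equations. We also use two known devices: the reduction of uniform
slip to line integrals, which is classical in dislocation theory \cite{HL}, and
the separation of vertex exponentials in the Fourier transform of a polyhedral
object, as in \cite{Brion,MR}.

The plan is the following. Section~\ref{sec:notation} contains notation and two
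lemmas on distributions. In Section~\ref{sec:direct} we express the data through a
scalar source. Section~\ref{sec:inverse} is devoted to the uniqueness theorems,
and Section~\ref{sec:non} to the counterexamples. Two explicit computations are
placed in the Appendix.

\section{Notation and Functional Setting}\label{sec:notation}

Vectors are written in bold italics and matrices in boldface. We set
$(\nabla\bu)_{ij}=\partial_ju_i$ and denote by $\widehat\nabla\bu$ its symmetric
part. The dot and cross products are extended bilinearly to complex vectors,
without conjugation. We write $\delta_F$ for the area measure of a surface $F$, or
for the length measure of a curve $F$. The complex null cone is
\[
\cN=\{\bz\in\mathbb{C}^3:\ \bz\cdot\bz=0\}.
\]
A nonzero linear form vanishes on at most two complex lines of $\cN$, and the
complement of finitely many lines is dense in $\cN$.

Given a real unit vector $\bt$, we choose a positively oriented orthonormal basis
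$(\bm p,\bm q,\bt)$ and set $\bz_{\bt}=\bm p+i\bm q\in\cN$. For every real vector
$\bc$,
\begin{equation}\label{eq:zt}
\bz_{\bt}\cdot\bc=0\iff\bc\parallel\bt,
\qquad\qquad
(\bz_{\bt}\times\bc)\cdot\bt=-i\,\bz_{\bt}\cdot\bc .
\end{equation}
Here the zero vector counts as parallel to $\bt$.

\subsubsection*{\bf Distributions with small support.}
A distribution $U$ supported in a smooth curve or in a plane $Y$ is locally a
finite sum of transversal derivatives of distributions on $Y$
\cite[Theorem 2.3.5]{Hormander}. The highest order $m$ that occurs is the
\emph{transversal order} of $U$. Such a $U$ annihilates the test functions that
are $O(\dist(\cdot,Y)^{m+1})$. Consider the part of order $m$ as a polynomial in
the derivatives along an orthonormal normal frame. The Laplacian multiplies this
polynomial by the sum of the squares of those derivatives. Hence
\begin{equation}\label{eq:order}
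\text{if $U\neq0$ has transversal order $m$, then $\Delta U$ has transversal order $m+2$.}
\end{equation}

\begin{lemma}\label{lem:ucp}
Let $f$ be a compactly supported distribution in $\RR^3$ such that
$\langle f,e^{\bz\cdot\bx}\rangle=0$ for all $\bz\in\cN$. Then $f=\Delta U$, where
$U$ vanishes in the unbounded component of $\RR^3\setminus\supp f$.
\end{lemma}

\begin{proof}
Replacing $\bz$ by $r\bz$ and expanding in $r$, we see that $f$ annihilates the
functions $(\bz\cdot\bx)^k$, $\bz\in\cN$, $k\geq0$. These span the harmonic
polynomials. By the multipole expansion, the Newtonian potential $U$ of $f$
vanishes outside a large ball. Since $U$ is harmonic off $\supp f$, the claim
follows by unique continuation.
\end{proof}

Next, let $\Pi$ be a plane, and let $L\subset\Pi$ be either a line or the empty
set. We denote by $\cE$ the space of complex distributions on $\Pi$ with compact
support in $\Pi\cap\RR^3_-$, modulo those supported in $L$. Multiplication by
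$x_3$ acts on $\cE$. A polynomial $p(\bh)$ in a variable $\bh$ tangent to $\Pi$
acts on $\cE$ through the substitution $\bh=-\nabla_\Pi$.

\begin{lemma}\label{lem:holmgren}
Let $p\neq0$ and $q$ be polynomials in $\bh$ with $\deg q<\deg p$, and let
$\phi\in\cE$. If $p\phi=0$, or if $p(x_3\phi)=q\phi$, then $\phi=0$.
\end{lemma}

\begin{proof}
We use Holmgren's theorem \cite[Theorem 8.6.5]{Hormander}: for a distributional
solution of a linear equation with analytic coefficients, the principal symbol
vanishes at every exterior normal to the support. Let $p_m$ be the principal part
of $p$. Off $L$, a representative of $\phi$ solves an equation with principal
symbol $\pm p_m$ or $\pm x_3p_m$.

Suppose that $\supp\phi\not\subset L$. Then there is a nonempty open set of real
vectors $\bxi$ for which the maximum of $\bxi\cdot\bx$ on $\supp\phi$ is not
attained on $L$. (If $L$ is a line, take $\bxi$ close to a suitable normal of
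$L$.) Choose such a $\bxi$ with $p_m(\bxi)\neq0$. Since $x_3\neq0$ on $\supp\phi$,
Holmgren's theorem is contradicted at a maximum point.
\end{proof}

In particular, $\cE$ is a torsion-free $\mathbb{C}[\bh]$-module. It therefore
embeds in the vector space $\mathbb{C}(\bh)\otimes_{\mathbb{C}[\bh]}\cE$, in which
we may divide by nonzero polynomials.

\section{The direct problem: reduction to a scalar source}\label{sec:direct}

\subsection{Main assumptions}
The Lam\'e parameters are known constants with $\mu>0$ and $3\lambda+2\mu>0$. We
set
\[
\nu=\frac{\lambda}{2(\lambda+\mu)}\in\big(-1,\tfrac12\big),\qquad \gamma=1-2\nu>0 .
\]

\begin{definition}
A \emph{dislocation} is a matrix-valued measure
\[
\bM=\sum_{j=1}^J\bg_j\otimes\bn_j\,\delta_{F_j},
\]
where $F_j\subset\RR^3_-$ is a compact subset of a plane with unit normal $\bn_j$,
and $\bg_j\in L^2(F_j;\RR^3)$. Its \emph{fault} is $\supp\bM$. We say that $\bM$
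is
\begin{enumerate}[label=(\alph*)]
\item a \emph{shear} dislocation, if $\tr\bM=0$, that is, if the slip is
tangential;
\item \emph{planar}, if $J=1$;
\item \emph{patchwise uniform}, if each $\bg_j$ is constant and each $F_j$ is
bounded by a Jordan curve made of finitely many regular arcs, real analytic up to
and including their end points;
\item a \emph{graph} in the direction $\bom$, if every line parallel to $\bom$
meets $\supp\bM$ in at most one point.
\end{enumerate}
\end{definition}

The measure $\bM$ encodes both the fault and the slip, and it does not change when
$(\bn_j,\bg_j)$ is replaced by $(-\bn_j,-\bg_j)$. The patches in (c) include
rectangles, triangles and ellipses.

As shown in \cite{ABMH}, Problem \eqref{eq:transm} is equivalent to the equation
$\dive(\mathbb{C}\widehat\nabla\bu)=\dive(\mathbb{C}\bM)$ in $\RR^3_-$ with zero
traction at the surface, and its solution is a double layer potential. At a point
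$(\bm y,0)$ of the surface, this representation is Volterra's formula
\cite{Steketee,Segall}:
\begin{equation}\label{eq:volterra}
d_{\bM}(\bm y):=\bl\cdot\bu(\bm y,0)=\langle\bM,\bm\sigma_{\bm y}\rangle
=\sum_j\int_{F_j}\bg_j\cdot\bm\sigma_{\bm y}\bn_j\,dS .
\end{equation}
Here $\bm\sigma_{\bm y}$ is the stress produced in the unfaulted half space by the
point force $\bl$ at $(\bm y,0)$. We take \eqref{eq:volterra} as the definition of
the data, and we call $\bM$ \emph{invisible} if $d_{\bM}\equiv0$.

\subsection{The data as a Newtonian potential}
For $\bz\in\cN$ with $\zeta_3\neq0$, let
\[
\theta=\frac{\bl\cdot\bz}{\zeta_3},\qquad \bta=\bl-2\nu\theta\,\be_3,
\]
and
\begin{equation}\label{eq:T}
\bT_0=2\nu\theta\,\mathbf I+\frac{\bta\otimes\bz+\bz\otimes\bta}{\zeta_3}
-\frac{\tau_3}{\zeta_3^2}\,\bz\otimes\bz,
\qquad
\bT_1=-\frac{\theta}{\zeta_3}\,\bz\otimes\bz .
\end{equation}
We check in the Appendix that $(\bT_0+x_3\bT_1)e^{\bz\cdot\bx}$ is the stress of a
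solution of the Lam\'e system, with traction $\bl\,e^{\bz\cdot\bx}$ on
$\{x_3=0\}$. This solution decays with depth when $\bz=(i\bxi,|\bxi|)$,
$\bxi\in\RR^2\setminus\{\bm 0\}$. Superposing these fields gives the field of a
point force, so that
\begin{equation}\label{eq:fourier}
d_{\bM}(\bm y)=\frac1{4\pi^2}\int_{\RR^2}m(\bxi)\,e^{-i\bxi\cdot\bm y}\,d\bxi,
\qquad
m(\bxi)=\big\langle\bM,(\bT_0+x_3\bT_1)e^{\bz\cdot\bx}\big\rangle\big|_{\bz=(i\bxi,|\bxi|)} .
\end{equation}

The matrices $\bP_j(\bz)=\zeta_3^3\bT_j(\bz)$ are homogeneous polynomials of
degree $3+j$, for $j=0,1$. We define a scalar distribution $f_{\bM}$, supported in
the fault, by
\[
\langle f_{\bM},\varphi\rangle
=\big\langle\bM,\ \bP_0(\nabla)\varphi+x_3\bP_1(\nabla)\varphi\big\rangle .
\]

\begin{proposition}\label{prop:scalar}
The following statements are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $d_{\bM}$ agrees with a polynomial on a nonempty open set;
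\item $\bM$ is invisible;
\item $\langle f_{\bM},e^{\bz\cdot\bx}\rangle=0$ for every $\bz\in\cN$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $h>0$ is the least depth of the fault, then
$|m(\bxi)|\leq C(1+|\bxi|)e^{-h|\bxi|}$. By \eqref{eq:fourier}, $d_{\bM}$ is real
analytic on $\RR^2$ and tends to zero at infinity. Hence (i) and (ii) are
equivalent.

Statement (ii) means that $m=0$, that is, that the identity in (iii) holds for
$\bz=r(i\cos\alpha,i\sin\alpha,1)$ with $r>0$ and $\alpha\in\RR$. Its left-hand
side is an entire function of $(r,\alpha)$, so the identity then holds for all
complex $(r,\alpha)$. These values cover $\cN\cap\{\zeta_3\neq0\}$, which is dense
in $\cN$.
\end{proof}

\subsection{Uniform patches as line sources}
Let $\bM$ be patchwise uniform, and let $\bt_j$ be the unit tangent of
$\partial F_j$, oriented according to $\bn_j$. By Stokes' theorem, the row-wise
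curl of $\bM$ is
\[
\bB=\curl\bM=\sum_j\bg_j\otimes\bt_j\,\delta_{\partial F_j}.
\]
We call $\bB$ the \emph{Burgers network} of $\bM$. Two of the analytic arcs in its
support meet in finitely many points and sub-arcs. After subdividing them, we can
therefore write
\[
\bB=\sum_E\bb_E\otimes\bt\,\delta_E .
\]
Here the $E$ are finitely many oriented arcs that meet only at end points, $\bt$
is the unit tangent, and the \emph{Burgers vectors} $\bb_E$ are constant and
nonzero.

For $\bb\in\RR^3$, set
\begin{equation}\label{eq:a}
\begin{aligned}
\ba_0(\bb)&=\frac{\bta\times\bb}{\zeta_3}
+\frac1{\zeta_3^2}\,\bz\times\big[(\bta\cdot\bb+\theta b_3)\be_3-\tau_3\bb\big],\\
\ba_1(\bb)&=-\frac{\theta}{\zeta_3}\,\bz\times\bb .
\end{aligned}
\end{equation}
We verify in the Appendix that
\begin{equation}\label{eq:curl}
\curl\big[(\ba_0(\bb)+x_3\ba_1(\bb))e^{\bz\cdot\bx}\big]
=(\bT_0+x_3\bT_1)\bb\,e^{\bz\cdot\bx}.
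\end{equation}
The matrices $\bT_j$ are symmetric, so Stokes' theorem gives, for $\bz\in\cN$ with
$\zeta_3\neq0$,
\begin{equation}\label{eq:line}
\langle f_{\bM},e^{\bz\cdot\bx}\rangle
=\zeta_3^3\sum_E\int_E\bt\cdot\big(\ba_0(\bb_E)+x_3\ba_1(\bb_E)\big)e^{\bz\cdot\bx}\,ds .
\end{equation}
This holds for every $\bl$. Hence the whole surface displacement depends only on
$\bB$.

\subsection{Planar shear dislocations as layers}
Let $\Pi$ be a plane with unit normal $\bn$, and let
$\bM=\bg\otimes\bn\,\delta_\Pi$, with $\bg$ tangential and compactly supported in
$\Pi\cap\RR^3_-$. We write $\bz=\bh+s\bn$, where $\bh\cdot\bn=0$. Dividing by
$\bz\cdot\bz=s^2+\bh\cdot\bh$, we find polynomial vectors such that
\[
\bP_j(\bz)\bn=\bm p_j^0(\bh)+s\,\bm p_j^1(\bh)+(\bz\cdot\bz)\,\bm r_j(\bz),\qquad j=0,1 .
\]
With $\bh=-\nabla_\Pi$, we define
\[
\Lambda_k\bg=\bm p_0^k(\bh)\cdot\bg+\bm p_1^k(\bh)\cdot(x_3\bg),\qquad k=0,1 .
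\]
These are scalar differential expressions on $\Pi$, of order at most four, with
affine coefficients. Integration by parts along $\Pi$ gives
\begin{equation}\label{eq:layer}
f_{\bM}=(\Lambda_0\bg)\,\delta_\Pi-\partial_{\bn}\big((\Lambda_1\bg)\,\delta_\Pi\big)+\Delta U_0,
\qquad \supp U_0\subset\supp\bg .
\end{equation}

\section{Formulation of the inverse problem: uniqueness results}\label{sec:inverse}

We can now state the inverse problem precisely: \emph{given $d_{\bM}$ on a
nonempty open set $O\subset\RR^2$, up to an additive polynomial, determine $\bM$.}
The map $\bM\mapsto d_{\bM}$ is linear. By Proposition~\ref{prop:scalar}, two
dislocations have the same data if and only if their difference is invisible.

\subsection{Patchwise uniform slip}
Our first result places no restriction on the number or the position of the
patches.

\begin{theorem}\label{th:patch}
Assume that $\bl$ is not vertical. Let $\bM_1$ and $\bM_2$ be patchwise uniform
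dislocations such that $d_{\bM_1}-d_{\bM_2}$ is a polynomial on $O$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The Burgers networks of $\bM_1$ and $\bM_2$ coincide. In particular, the two
displacement vectors agree on the whole surface.
\item If, in addition, $\bM_1$ and $\bM_2$ are shear dislocations and are graphs
in a common direction, then $\bM_1=\bM_2$.
\end{enumerate}
\end{theorem}

The proof uses the following elementary fact.

\begin{lemma}\label{lem:residue}
Let $\mathcal T$ be a finite set of pairwise non-parallel real unit vectors, and
let $p_{\bt}$, $\bt\in\mathcal T$, be polynomials. Suppose that
$\sum_{\bt}p_{\bt}(\bz)/(\bz\cdot\bt)=0$ on $\cN$, outside finitely many lines.
Then $p_{\bt}(\bz_{\bt})=0$ for every $\bt\in\mathcal T$.
\end{lemma}

\begin{proof}
Multiply by $\bz\cdot\bt$ and let $\bz\to\bz_{\bt}$ within $\cN$. By
\eqref{eq:zt}, the other denominators stay away from zero.
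\end{proof}

\begin{proof}[Proof of Theorem \ref{th:patch}]
The dislocation $\bM=\bM_1-\bM_2$ is patchwise uniform and invisible. Let $\bB$ be
its Burgers network. By Proposition~\ref{prop:scalar}, the right-hand side of
\eqref{eq:line} vanishes. We prove that $\bB=\bm0$ in four steps.

\subsubsection*{First Step: the arcs are straight.}
By \eqref{eq:a}, $\bm q_0=\zeta_3^3\ba_0$ is a polynomial of degree two in $\bz$,
and
\[
\bm q_1=\zeta_3^3\ba_1=-\zeta_3(\bl\cdot\bz)\,\bz\times\bb
\]
is a polynomial of degree three. Define
\[
\langle f,\varphi\rangle=\sum_E\int_E\bt\cdot
\big(\bm q_0(\nabla;\bb_E)\varphi+x_3\,\bm q_1(\nabla;\bb_E)\varphi\big)\,ds .
\]
Then $f$ annihilates $e^{\bz\cdot\bx}$ for all $\bz\in\cN$. The complement of
finitely many arcs is connected, so Lemma~\ref{lem:ucp} gives $f=\Delta U$ with
$U$ supported in $\bigcup E$.

We work near an interior point of an arc $E$. There $f$ has transversal order at
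most three. By \eqref{eq:order}, $U$ has transversal order at most one. Choose
$\bz_{\bt}$ smoothly along $E$, and a smooth complex function $z$ with $z=0$ and
$\nabla z=\bz_{\bt}$ on $E$. Let $\chi$ be a test function supported near the
point. Since $\nabla z\cdot\nabla z=0$ on $E$, we have
$\Delta(\chi z^3)=O(\dist(\cdot,E)^2)$. Therefore,
\[
0=\langle U,\Delta(\chi z^3)\rangle=\langle f,\chi z^3\rangle
=6\int_E\chi\,x_3\,\bt\cdot\bm q_1(\bz_{\bt};\bb_E)\,ds .
\]
As $\chi$ is arbitrary and $x_3\neq0$, it follows from \eqref{eq:zt} that
\[
(\be_3\cdot\bz_{\bt})(\bl\cdot\bz_{\bt})(\bb_E\cdot\bz_{\bt})=0\qquad\text{on }E .
\]
Thus, at each point of $E$, the tangent is parallel to $\be_3$, to $\bl$, or to
$\bb_E$. By continuity $\bt$ is constant, and $E$ is a segment.

\subsubsection*{Second Step: equations at the vertices.}
We choose a finite set $\mathcal T\ni\be_3$ of pairwise non-parallel unit vectors
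and orient each segment by an element of $\mathcal T$. For a vertex $\bv$ and
$\bt\in\mathcal T$, let $\bb(\bv,\bt)$ be the Burgers vector of the segment with
tangent $\bt$ that ends at $\bv$, minus that of the segment with tangent $\bt$
that starts at $\bv$. A missing segment contributes zero. Since $\dive\bB=\bm0$,
\begin{equation}\label{eq:balance}
\sum_{\bt\in\mathcal T}\bb(\bv,\bt)=\bm0 .
\end{equation}
It is enough to show that every $\bb(\bv,\bt)$ vanishes. Indeed, the Burgers
vector is then constant along each full line, and it is zero far away.

We evaluate the integrals in \eqref{eq:line}. Outside finitely many lines of
$\cN$, we obtain
\begin{equation}\label{eq:vertexsum}
\sum_{\bv}e^{\bz\cdot\bv}\big(v_3R_{\bv}(\bz)+R'_{\bv}(\bz)\big)=0,
\end{equation}
where, with the argument $\bb(\bv,\bt)$ in $\ba_0$ and $\ba_1$,
\[
R_{\bv}=\sum_{\bt}\frac{\ba_1\cdot\bt}{\bz\cdot\bt},\qquad
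R'_{\bv}=\sum_{\bt}\left[\frac{\ba_0\cdot\bt}{\bz\cdot\bt}
-\frac{t_3\,\ba_1\cdot\bt}{(\bz\cdot\bt)^2}\right].
\]
These functions are homogeneous of degrees $-1$ and $-2$, respectively. After
discarding finitely many more lines, we may assume that the numbers $\bz\cdot\bv$
are distinct. Replace $\bz$ by $r\bz$ in \eqref{eq:vertexsum} and multiply by
$r^2$. The functions $e^{r\bz\cdot\bv}$ and $re^{r\bz\cdot\bv}$ of $r$ are
linearly independent, and $v_3\neq0$. Hence
\begin{equation}\label{eq:R}
R_{\bv}=R'_{\bv}=0\qquad\text{for every vertex }\bv .
\end{equation}

\subsubsection*{Third Step: all segments are screw dislocations.}
Fix $\bv$. Dividing the equation $R_{\bv}=0$ by $\theta/\zeta_3$, we get
\[
\sum_{\bt}\frac{(\bz\times\bb(\bv,\bt))\cdot\bt}{\bz\cdot\bt}=0 .
\]
By Lemma~\ref{lem:residue} and \eqref{eq:zt}, $\bb(\bv,\bt)=\beta_{\bt}\bt$ for
some real numbers $\beta_{\bt}$.

\subsubsection*{Fourth Step: the screw components vanish.}
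From \eqref{eq:a} we compute $\ba_1(\bt)\cdot\bt=0$ and
\[
\ba_0(\bt)\cdot\bt
=\frac{\bta\cdot\bt+\theta t_3}{\zeta_3^2}\,(\bz\times\be_3)\cdot\bt
=\frac{(\bz\cdot\bK\bt)\ \bz\cdot(\be_3\times\bt)}{\zeta_3^3},
\]
where
\[
\bK\bt=(\bl\cdot\bt)\,\be_3+\gamma\,t_3\,\bl .
\]
Let $\sum'$ denote the sum over $\mathcal T\setminus\{\be_3\}$. The equation
$R'_{\bv}=0$ becomes
\begin{equation}\label{eq:screw}
{\sum_{\bt}}'\,\beta_{\bt}\,
\frac{(\bz\cdot\bK\bt)\ \bz\cdot(\be_3\times\bt)}{\bz\cdot\bt}=0 .
\end{equation}
If $\bt$ is not vertical, then $\be_3\times\bt$ is not parallel to $\bt$. By
Lemma~\ref{lem:residue} and \eqref{eq:zt}, every non-vertical $\bt$ with
$\beta_{\bt}\neq0$ is therefore an eigenvector of $\bK$. The denominators in
\eqref{eq:screw} then cancel, and we are left with
\[
\be_3\times\bK\Big({\sum_{\bt}}'\beta_{\bt}\bt\Big)=\bm0 .
\]
By \eqref{eq:balance}, the sum in parentheses equals $-\beta_{\be_3}\be_3$. Since
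$\be_3\times\bK\be_3=\gamma\,\be_3\times\bl\neq\bm0$, we conclude that
$\beta_{\be_3}=0$ and $\sum'\beta_{\bt}\bt=\bm0$.

The matrix $\bK$ annihilates $\be_3\times\bl$. It maps the plane spanned by
$\be_3$ and $\bl$ into itself, with determinant $\gamma(\ell_3^2-1)<0$. So $\bK$
has three distinct real eigenvalues, and pairwise non-parallel eigenvectors of
$\bK$ are linearly independent. Hence all $\beta_{\bt}$ vanish. This proves that
$\bB=\bm0$, which is statement (a).

\subsubsection*{Proof of \textup{(b)}.}
Since $\curl\bM=\bm0$, there is a compactly supported field $\bw$ of bounded
variation with $\nabla\bw=\bM$. It is constant on each of the polyhedral cells cut
out by the planes of the patches. In other words, the blocks enclosed between the
two faults are translated rigidly. Since $\tr\bM=0$, the jumps of $\bw$ are
tangential.

Let $\bom$ be the common direction. No part of $\supp\bM$ of positive area lies in
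a plane parallel to $\bom$. Along almost every line parallel to $\bom$, the field
$\bw$ has at most two jumps and vanishes at both ends. So it takes at most one
nonzero value on that line.

Suppose that $\bw$ takes a value $\bc\neq\bm0$, and let $D$ be the bounded
polyhedron on which $\bw=\bc$. By what we just saw, $\bw$ jumps from $\bc$ to
$\bm0$ across every face of $D$. Hence $\bc$ is tangent to all these faces, that
is, $\bc\cdot\nabla\chi_D=0$. This is impossible for a bounded set of positive
measure. Therefore $\bw=\bm0$ and $\bM_1=\bM_2$.
\end{proof}

\begin{remark}\label{rem:vertical}
The hypothesis on $\bl$ is necessary. If $\bl=\be_3$, then
$\bK=(1+\gamma)\be_3\otimes\be_3$, whose non-vertical eigenvectors are the
horizontal vectors. The argument above, together with \eqref{eq:balance}, then
shows that an invisible network consists of horizontal segments with
$\bb_E\parallel E$. Conversely, every such network satisfies \eqref{eq:R}, so it
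is invisible. For an example, cut a horizontal square along its diagonals. On each
of the four triangles, take the unit slip parallel to the outer side, oriented
counterclockwise. This shear dislocation produces no vertical displacement at the
surface.
\end{remark}

\subsection{Planar faults with arbitrary slip}

\begin{definition}
A plane $\Pi$ is \emph{blind} if one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\Pi$ is vertical and parallel to $\bl$;
\item $\Pi$ is orthogonal to $\bl$, and either $\Pi$ is vertical, or $\Pi$ is
horizontal, or $\nu=0$.
\end{enumerate}
\end{definition}

When $\bl$ is neither vertical nor horizontal and $\nu\neq0$, only case (i)
occurs.

\begin{theorem}\label{th:planar}
Let $\bl$ be any unit vector. Let $\bM_1$ and $\bM_2$ be planar shear
dislocations, lying in planes $\Pi_1$ and $\Pi_2$ that are not blind. If
$d_{\bM_1}-d_{\bM_2}$ is a polynomial on $O$, then $\bM_1=\bM_2$.
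\end{theorem}

We first study the system $\Lambda_0\bg=\Lambda_1\bg=0$ on a single plane $\Pi$,
in the space $\cE$ of Section~\ref{sec:notation}. Set $\bh^\perp=\bn\times\bh$ and
\[
\phi=\bh\cdot\bg,\qquad\psi=\bh^\perp\cdot\bg,\qquad\text{so that}\qquad
(\bh\cdot\bh)\,\bg=\bh\,\phi+\bh^\perp\psi .
\]
Up to sign, $\phi$ and $\psi$ are the surface divergence and curl of $\bg$.

\begin{lemma}\label{lem:system}
There are real rational functions $y_1^0,y_2^0$ of $\bh$, homogeneous of degree
$-1$, and $y_1^1,y_2^1$, homogeneous of degree $-2$, some of them possibly zero,
such that the system $\Lambda_0\bg=\Lambda_1\bg=0$ in $\cE$ is equivalent to
\begin{equation}\label{eq:system}
y_1^0\phi+y_2^0\psi=x_3\phi,\qquad\qquad y_1^1\phi+y_2^1\psi=0 .
\end{equation}
If $\Pi$ is blind, then $y_1^1=y_2^1=0$. If $\Pi$ is not blind, then either
$y_2^1\neq0$, or else $y_2^1=0$, $y_1^1\neq0$ and $y_2^0\neq0$.
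\end{lemma}

\begin{proof}
Since $\bh\cdot\bh$ is not a square in $\mathbb{C}(\bh)$, the quotient
$\mathbb{K}=\mathbb{C}(\bh)[s]/(s^2+\bh\cdot\bh)$ is a field. Each of its elements
can be written uniquely as $y=y^0+sy^1$ with $y^0,y^1\in\mathbb{C}(\bh)$. We call
$y$ \emph{even} if $y^1=0$. We set $\bz=\bh+s\bn$ and $\bz'=\bh-s\bn$.

In $\mathbb{K}\otimes\cE$, the system is equivalent to the single equation
$\Lambda_0\bg+s\Lambda_1\bg=0$. After division by $\zeta_3^3$, this reads
\[
(\bT_0\bn)\cdot\bg+(\bT_1\bn)\cdot(x_3\bg)=0 .
\]
By \eqref{eq:T} and $\bg\cdot\bn=0$, this is
\[
\frac{s\,\bta\cdot\bg+(\bta\cdot\bn)\phi}{\zeta_3}-\frac{s\,\tau_3}{\zeta_3^2}\,\phi
=\frac{s\,\theta}{\zeta_3}\,\bh\cdot(x_3\bg).
\]
Now $\bh\cdot(x_3\bg)=-\dive_\Pi(x_3\bg)=x_3\phi-\be_3\cdot\bg$. Multiplying by
$\zeta_3/(s\theta)$, we arrive at $y_1\phi+y_2\psi=x_3\phi$, where
\begin{gather*}
y_1=\frac{\bm k\cdot\bh}{\bh\cdot\bh}
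+\frac1\theta\Big(\frac{\bl\cdot\bn}{s}-\frac{\ell_3}{\zeta_3}\Big)-2\nu\varrho,
\qquad
y_2=\frac{\bm k\cdot\bh^\perp}{\bh\cdot\bh},\\
\bm k=\frac{\bl}{\theta}+\gamma\be_3,\qquad
\varrho=\frac{n_3}{s}-\frac1{\zeta_3}.
\end{gather*}
Both $y_1$ and $y_2$ are homogeneous of degree $-1$. Taking the two components of
this equation gives \eqref{eq:system}.

A direct computation shows that
\begin{equation}\label{eq:odd}
\Big(\frac1\theta\Big)^{\!1}
=\frac{\big(n_3\bl-(\bl\cdot\bn)\be_3\big)\cdot\bh}{(\bl\cdot\bz)(\bl\cdot\bz')},
\qquad\qquad
\varrho^1=-\frac{n_3\,(\be_3\cdot\bh^\perp)^2}{s^2\,\zeta_3\,\zeta_3'} ,
\end{equation}
where the superscript denotes the coefficient of $s$, as above. In particular,
$\varrho$ is even if and only if $\Pi$ is vertical or horizontal.

We have $y_2^1=(1/\theta)^1\,(\bl\cdot\bh^\perp)/(\bh\cdot\bh)$. The vector
$n_3\bl-(\bl\cdot\bn)\be_3$ is tangent to $\Pi$. Hence $y_2^1=0$ exactly in the
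following three cases, which include all blind planes. (Changing the sign of $\bl$
does not affect $y_1$ and $y_2$.)
\begin{enumerate}[label=(\alph*)]
\item $n_3=\bl\cdot\bn=0$. Then $\Pi$ is blind. Moreover $\zeta_3$ and $\theta$
are even, and so is $y_1$.
\item $\bl=\be_3$. Then $\theta=1$, and
\[
y_1^1=\gamma\,\varrho^1,\qquad
y_2=(1+\gamma)\,\frac{\be_3\cdot\bh^\perp}{\bh\cdot\bh}.
\]
\item $\bl=\bn$. Then $\theta=s/\zeta_3$, and the middle term of $y_1$ equals
$\be_3\cdot\bh/s^2$, which is even. Hence
\[
y_1^1=-2\nu\,\varrho^1,\qquad
y_2=\gamma\,\frac{\be_3\cdot\bh^\perp}{\bh\cdot\bh}.
\]
\end{enumerate}
In cases (b) and (c), $y_1^1=0$ if and only if $\Pi$ is blind. If $\Pi$ is not
blind, then it is not horizontal, and so $y_2^0=y_2\neq0$.
\end{proof}

\begin{lemma}\label{lem:inj}
If $\Pi$ is not blind, $\bg\in L^2$, and $\Lambda_0\bg=\Lambda_1\bg=0$ on
$\Pi\setminus L$, then $\bg=\bm0$.
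\end{lemma}

\begin{proof}
Suppose first that $y_2^1\neq0$. Eliminating $\psi$ from \eqref{eq:system}, we get
\[
x_3\phi=\big(y_1^0-y_2^0\,y_1^1/y_2^1\big)\,\phi .
\]
The coefficient is zero or homogeneous of degree $-1$. We clear its denominator
and apply Lemma~\ref{lem:holmgren}, which gives $\phi=0$. Then $\psi=0$ by the
second equation in \eqref{eq:system}.

If $y_2^1=0$, the second equation gives $\phi=0$, and then the first gives
$\psi=0$.

In both cases $(\bh\cdot\bh)\bg=\bm0$, so $\bg=\bm0$ in $\cE$. This means that
$\bg$ is supported in $L$, a set of zero area.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:planar}]
By Proposition~\ref{prop:scalar} and Lemma~\ref{lem:ucp}, we have
$f_{\bM_1}-f_{\bM_2}=\Delta U$, where $U$ vanishes in the unbounded component of
the complement of the two faults. Any point outside $\Pi_1\cup\Pi_2$ is joined to
infinity by a line parallel to both planes. Hence $\supp U\subset\Pi_1\cup\Pi_2$.

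Assume that $\Pi_1\neq\Pi_2$, and let $L=\Pi_1\cap\Pi_2$. Let $\bg_1$ be the slip
of $\bM_1$. Near a point of $\Pi_1\setminus L$, formula \eqref{eq:layer} gives
\[
(\Lambda_0\bg_1)\,\delta_{\Pi_1}-\partial_{\bn}\big((\Lambda_1\bg_1)\,\delta_{\Pi_1}\big)
=\Delta(U-U_0),
\]
with $U-U_0$ supported in $\Pi_1$. The left-hand side has transversal order at
most one. By \eqref{eq:order}, $U=U_0$ near that point. Thus
$\Lambda_0\bg_1=\Lambda_1\bg_1=0$ on $\Pi_1\setminus L$, and Lemma~\ref{lem:inj}
yields $\bM_1=\bm0$. In the same way, $\bM_2=\bm0$.

If $\Pi_1=\Pi_2$, we apply the same argument to the planar dislocation
$\bM_1-\bM_2$, with $L=\emptyset$.
\end{proof}

\section{Invisible dislocations}\label{sec:non}

We now show that the restrictions in Section~\ref{sec:inverse} cannot be removed.
We begin with the blind planes.

\begin{theorem}\label{th:blind}
Let $\Pi$ be a blind plane. Every disk in $\Pi\cap\RR^3_-$ supports a nonzero
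tangential slip of class $C_0^\infty$ that is invisible.
\end{theorem}

\begin{proof}
Take $L=\emptyset$. By Proposition~\ref{prop:scalar}, formula \eqref{eq:layer} and
Lemma~\ref{lem:system}, it suffices to solve the first equation in
\eqref{eq:system}. We write it as
\[
p_1\phi+p_2\psi=p_0(x_3\phi),
\]
with real polynomials $p_j$ and $p_0\neq0$. We look for a solution of the form
$\bg=\bh\,\alpha+\bh^\perp\beta$, where $\alpha,\beta\in C_0^\infty$ are supported
in the disk. Then $\phi=(\bh\cdot\bh)\alpha$ and $\psi=(\bh\cdot\bh)\beta$.

If $p_2=0$, we take $\alpha=0$ and any $\beta\neq0$. Otherwise, let
$r=(\bh\cdot\bh)p_2$ and $\alpha=r^2\chi$, where $\chi\neq0$ is a test function in
the disk. The commutator $[x_3,r]$ has constant coefficients, so
\[
x_3r^2=r\big(x_3r+[x_3,r]\big).
\]
It follows that $p_0(x_3\phi)-p_1\phi=r\beta$ for some test function $\beta$ in
the disk, which is the required equation. Finally, $\bg\neq\bm0$ because
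$\phi\neq0$.
\end{proof}

Our last result concerns faults that enclose a block. For patchwise uniform slip,
the proof of Theorem~\ref{th:patch} shows that such a block can only be
translated. For variable slip, one component leaves much more freedom.

\begin{theorem}\label{th:tent}
Let $\bl$ be any unit vector, and let $k\geq4$. Let $D\subset\RR^3_-$ be a compact
convex polyhedron, none of whose faces lies in a blind plane. Then there is an
invisible shear dislocation with fault $\partial D$, whose slip is a nonzero
polynomial on each face and vanishes, with its derivatives up to order $k$, on all
edges.
\end{theorem}

\begin{proof}
Let $N$ be the number of faces, and orient them by the outer normal. For each face
$F$, let $\pi_F$ be a product of nonzero affine functions on its plane, one
vanishing on each edge of $F$. Let $\mathcal G_m$ be the space of families
$(\bg_F)$, where $\bg_F$ is a tangential polynomial field on $F$ of degree at most
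$m$ that is divisible by $\pi_F^{k+1}$. As $m\to\infty$,
\[
\dim\mathcal G_m=Nm^2+O(m).
\]
The extension of $\bg_F$ by zero to the plane of $F$ is of class $C^k$. Hence
$\Lambda_0\bg_F$ and $\Lambda_1\bg_F$ are polynomials of degree at most $m+1$ on
$F$, extended by zero.

Let $\mathcal H_m$ be the space of harmonic polynomials in $\RR^3$ of degree at
most $m+1$, which has dimension $(m+2)^2$. On $\mathcal G_m\times\mathcal H_m$ we
impose the linear conditions
\begin{equation}\label{eq:match}
\Lambda_1\bg_F=h,\qquad\Lambda_0\bg_F=-\partial_{\bn}h\qquad\text{on every face }F .
\end{equation}
These are at most $N(m+2)(m+3)=Nm^2+O(m)$ equations, in $(N+1)m^2+O(m)$ unknowns.
For large $m$ there is therefore a nonzero solution $\big((\bg_F),h\big)$.

Let $\bM=\sum_F\bg_F\otimes\bn\,\delta_F$. For $\bz\in\cN$, formulas
\eqref{eq:layer} and \eqref{eq:match} and Green's identity give
\[
\langle f_{\bM},e^{\bz\cdot\bx}\rangle
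=\int_{\partial D}\big(h\,\partial_{\bn}e^{\bz\cdot\bx}
-e^{\bz\cdot\bx}\,\partial_{\bn}h\big)\,dS=0 .
\]
So $\bM$ is invisible, by Proposition~\ref{prop:scalar}.

It remains to show that no $\bg_F$ is zero. If one of them were, then $h$ would
have zero Cauchy data on that face, and so $h=0$. By \eqref{eq:match} and
Lemma~\ref{lem:inj}, all the $\bg_F$ would vanish, a contradiction.
\end{proof}

\begin{corollary}\label{cor:tent}
Let $\bl$ be any unit vector, and let $S_1\subset\RR^3_-$ be a closed triangle in
a plane that is not blind. There is a piecewise linear surface $S_2\neq S_1$,
arbitrarily close to $S_1$ and with the same boundary, with the following
properties. The two surfaces are graphs in a common direction. They carry
Lipschitz tangential slips, with supports $S_1$ and $S_2$, that produce the same
$\bl\cdot\bu$ on the whole surface.
\end{corollary}

\begin{proof}
Take a flat tetrahedron $D$ with base $S_1$, whose apex projects orthogonally into
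the interior of $S_1$. The normals of non-blind planes form an open set, so no
face of $D$ lies in a blind plane if $D$ is flat enough. Let $S_2$ be the union of
the other three faces, and let $\bM$ be given by Theorem~\ref{th:tent}. Take for
$\bM_1$ the part of $\bM$ on $S_1$, and set $\bM_2=\bM_1-\bM$.
\end{proof}

\begin{remark}
The faults and slips in Corollary~\ref{cor:tent} satisfy the hypotheses of the
uniqueness theorem in \cite{ABMH}, so three components do distinguish them. The
corollary also shows that, in Theorem~\ref{th:planar}, both faults must be assumed
planar.
\end{remark}

\begin{remark}
We have treated exact data, a constant look direction, and a known homogeneous
medium. The reduction to a scalar source uses homogeneity in an essential way, and
we make no claim about heterogeneous media or about stability. We also leave open
whether two look directions determine a piecewise linear graph with arbitrary
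tangential slip.
\end{remark}

\appendix
\section{The plane-wave stress and its vector potential}

Let $\bz\in\cN$ with $\zeta_3\neq0$. We use repeatedly that $\bz\cdot\bz=0$ and
$\bta\cdot\bz=\gamma\theta\zeta_3$. Consider the displacement
\[
\bv=\frac1{2\mu}\left[\frac{2\bta+\theta\be_3}{\zeta_3}-\frac{\tau_3}{\zeta_3^2}\,\bz
-\frac{\theta x_3}{\zeta_3}\,\bz\right]e^{\bz\cdot\bx}.
\]
Differentiating, we find
\[
2\mu\widehat\nabla\bv=\big(\bT_0-2\nu\theta\,\mathbf I+x_3\bT_1\big)e^{\bz\cdot\bx},
\qquad
\lambda\dive\bv=\frac{\lambda\gamma}{\mu}\,\theta\,e^{\bz\cdot\bx}
=2\nu\theta\,e^{\bz\cdot\bx}.
\]
Hence $\mathbb{C}\widehat\nabla\bv=(\bT_0+x_3\bT_1)e^{\bz\cdot\bx}$. This stress is
in equilibrium and has the stated traction, because
\[
\bT_1\bz=\bm0,\qquad
\bT_0\bz+\bT_1\be_3=(2\nu+\gamma-1)\,\theta\,\bz=\bm0,\qquad
\bT_0\be_3=2\nu\theta\,\be_3+\bta=\bl .
\]

Identity \eqref{eq:curl} amounts to the two relations $\bz\times\ba_1=\bT_1\bb$
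and $\bz\times\ba_0+\be_3\times\ba_1=\bT_0\bb$. The first follows from
$\bz\times(\bz\times\bc)=(\bz\cdot\bc)\bz$. For the second, we add the identities
\begin{align*}
\bz\times\ba_0&=\frac{\bz\cdot\bb}{\zeta_3}\,\bta-\gamma\theta\,\bb
+\left[\frac{\bta\cdot\bb+\theta b_3}{\zeta_3}
-\frac{\tau_3\,\bz\cdot\bb}{\zeta_3^2}\right]\bz,\\
\be_3\times\ba_1&=\theta\,\bb-\frac{\theta b_3}{\zeta_3}\,\bz ,
\end{align*}
and use $1-\gamma=2\nu$.

\end{document}
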